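\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\varepsilon}
\newcommand{\noi}{\noindent}
\newcommand{\st}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Myopic equilibria and the spanning property:\\ infinite game bundles and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noi{\bf Abstract:}
Simon, Spie\.z and Toru\'nczyk proved that in a finite game bundle the spanning property, a condition in homology mod 2, passes from the continuation payoffs to the myopic equilibria. We prove this over every field and every compact metrizable parameter space, for countable bundles that are continuous at infinity, and for sequential equilibria. We then prove a converse: a correspondence that fails to span occurs in a finite bundle without equilibrium, whose other payoffs do span. We also determine which families of continuation payoffs guarantee an equilibrium in every finite game tree. If no graph has larger dimension than its domain, they are exactly the families that span over a common field. Finally, repeated games of incomplete information on one side can lack equilibria under every proper combination of discounted and undiscounted payoffs. This answers a question of the same authors.

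\section{Introduction}

When a game tree is followed by further play, a terminal point has no payoff of its own. Its worth depends on what the players believe on arriving there, and on which equilibrium they go on to play. So each set $C$ of terminal points that can be known in common carries a correspondence $F_C$, from the distributions on $C$ to the payoffs at the points of $C$. A myopic equilibrium, or m-equilibrium, is a strategy profile together with payoffs chosen from the $F_C$ at the distributions it induces, such that nobody gains by deviating while these payoffs are held fixed.

Simon, Spie\.z and Toru\'nczyk (2021) proved existence when the $F_C$ have convex values. In Simon, Spie\.z and Toru\'nczyk (2020), cited below as SST, they replaced convexity by the spanning property, which was introduced in their paper of 2002 and is defined by homology mod 2. Their main result (Theorem 5 of SST, resting on its Theorem 4) concerns a finite game bundle, that is, a finite tree with several roots and payoffs $F_C$. If all the $F_C$ span, then the m-equilibrium payoffs span the simplex of distributions on the roots. Theorem 6 of SST adds a form of subgame perfection. We go beyond this in three ways.

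First, we weaken the hypotheses and strengthen the conclusion (Theorems 4 and 5). The coefficients may lie in any field, and the parameter may range over any compact metrizable space. The tree and the set of players may be countable, under a condition of continuity at infinity. The sets $C$ may be infinite and may overlap, so common knowledge is not needed. With perfect recall the equilibria can be taken sequential, with beliefs off the path that are consistent with one another.

Second, we show that the hypothesis is exact. A correspondence spans over a given field if and only if an m-equilibrium exists whenever it is combined with others that span over that field (Theorem 6). So no correspondence at all can be added to the class admitted in SST. Theorem 7 gives a necessary and sufficient condition for an arbitrary family of correspondences to guarantee m-equilibria. If $\dim F_C\le\dim\Delta(C)$ throughout, for instance if there are finitely many continuation payoffs for each belief, the condition is that the family spans over a common field.

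Third, we settle a problem from the last section of SST. Repeated games of incomplete information on one side have $\e$-equilibria when the payoff is a combination of the discounted and undiscounted ones, and it was hoped that the spanning property would give exact equilibria. It cannot. For every discount factor and every proper combination there is a zero-sum game, with two states and two actions for each player, that has no equilibrium (Theorem 8). Thus the first extension does not survive the addition of a long-run average.

\st{Example 1:}
Identify the simplex on three terminal points with the unit disc in $\mathbb C$. Identify two of the payoff coordinates with $\mathbb C$ and let the others be zero. For $m\ge2$ put $F_m(x)=\{(x/|x|)^m\}$ if $x\ne0$, and let $F_m(0)$ be the unit circle. Collapsing the part of $F_m$ over the boundary of the disc leaves a circle with a 2-cell attached by a map of degree $m$. By Theorem 1 below, $F_m$ therefore spans exactly over the fields whose characteristic divides $m$.

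The M\"obius band $F_2$ is covered by SST. The correspondence $F_3$ is not, yet by Theorem 4 every finite bundle built from copies of $F_3$ has an m-equilibrium. The two cannot be mixed. Indeed, no $(x,y)\in F_2$ and $(x',y')\in F_3$ satisfy $x'=x$ and $x=-y'/y$, since these equations give $|x|=1$ and $x=-x$. In \S4 we make players enforce such equations, and obtain a finite bundle built from $F_2$ and $F_3$ with no m-equilibrium.

\bigskip
Several of our tools have a history. Fixed points over a parameter space were studied by Browder (1960) and by Solan and Solan (2021), and the cup product argument of \S2 follows the fixed point transfer of Dold (1976). Mertens (1989) allowed various coefficients in defining stable sets. In that setting Govindan and Mertens (2004) and Govindan and Wilson (2008) related essential projections to the persistence of fixed points, and compared homological with homotopic essentiality; Theorem 7 is in the same spirit. Universal maps and their products are due to Holszty\'nski, see Holszty\'nski (1976). Consistent beliefs come from Kreps and Wilson (1982), and continuity at infinity from Fudenberg and Levine (1983). For sequential equilibria with single-valued belief-dependent payoffs see Battigalli and Dufwenberg (2009), and for infinite games with ordinary payoffs see Greinecker, Meier and Podczeck (2026).

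Section 2 develops the spanning property over arbitrary spaces and proves a duality theorem for it. Section 3 treats countable game bushes, Section 4 the converse, and Section 5 the repeated games. We end with two problems that we do not solve.

\section{The spanning property of correspondences}

Apart from manifolds, vector spaces and their subsets, all spaces are compact and metrizable. Maps are continuous, and convex sets lie in locally convex spaces. A {\sl correspondence} $F:X\to Y$ is a compact subset of $X\times Y$, and $F|A$ is its part over $A\subset X$. We fix a field $\K$. We write $H^*$ for \v Cech (Alexander--Spanier) cohomology, $H^*_c$ for its version with compact supports, and $H_*$ for singular homology, all with coefficients in $\K$. For a) and b) below see Spanier (1966, Chapter 6), and for c) see Hurewicz and Wallman (1941, Chapter VIII).

\st{Fact 1.}{\it a) On compact pairs $H^*$ is continuous: it takes decreasing intersections to direct limits. A map of compact pairs $(P,A)\to(P',A')$ that restricts to a homeomorphism $P\setminus A\to P'\setminus A'$ induces an isomorphism (strong excision). So does a surjection of compacta with contractible fibres (Vietoris--Begle).

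b) If $P$ is a $\K$-oriented $(d+m)$-manifold without boundary and $A\subset P$ is closed, then $H^d_c(A)\cong H_m(P,P\setminus A)$, naturally in $A$. On the pair $(P,P\setminus A)$, \v Cech and singular cohomology agree.

c) (Hopf) Let $(F,A)$ be a compact pair with $\dim F\le d$. If a map $f:(F,A)\to(B^d,S^{d-1})$ induces zero on $H^d(\,\cdot\,;\Z)$, then $f|A$ extends to a map $F\to S^{d-1}$.}

\st{Definition:}
Let $\pi:F\to X$ be a map. For $f:Z\to X$ let $f^*F=\{(z,e)\in Z\times F: f(z)=\pi(e)\}$ be the pullback. We say that $F$ {\sl spans} $X$ (over $\K$) if, for every such $f$ and every closed $Z'\subset Z$, the projection induces an injection
$$H^*(Z,Z')\to H^*(f^*F,\,f^*F|Z').$$
A correspondence $F:X\to Y$ spans if it does so under its projection to $X$.

\medskip
Theorem 1 will show that this agrees with the definition in SST. Taking $Z$ to be a point, we see that a spanning map is onto.

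\st{Lemma 1.}{\it a) A correspondence with non-empty convex values spans.

b) Pullbacks and compositions of spanning maps span. If a composition $F'\to F\to X$ spans, then so does $F\to X$.

c) Let $E,E_1,E_2,\dots$ be closed subsets of a compact space mapped to $X$. If each $E_m$ spans $X$, and all cluster points of sequences $e_m\in E_m$ lie in $E$, then $E$ spans $X$.

d) If countably many correspondences $F_j:X\to Y_j$ span, then so does $x\mapsto\prod_jF_j(x)$.}

\pf Part a) follows from the Vietoris--Begle theorem and the five lemma, and b) is immediate from the definition. In c), the closures of $E\cup\bigcup_{m\ge l}E_m$ span by b) and decrease to $E$. The same holds after any pullback. By continuity, a class that vanishes on the intersection vanishes on one of these sets, and so is zero. In d), a finite product is a composition of pullbacks. For a countable one, impose only the first $m$ conditions $y_j\in F_j(x)$, fix the other $y_j$ arbitrarily, and apply c). \eop

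\st{Lemma 2.}{\it Let $\rho:P\to Z$ be a map of compacta, $Z'\subset Z$ closed and $P'=\rho^{-1}(Z')$. Let $E,A\subset P$ be closed and disjoint, and let $\tau_A\in H^m(P,A)$ be the image of a class $\tau\in H^m(P,P\setminus E)$. If $\alpha\in H^*(Z,Z')$ pulls back to zero on $(E,E\cap P')$, then $\rho^*\alpha\smile\tau_A=0$ in $H^*(P,P'\cup A)$.}

\pf By continuity, $\alpha$ vanishes on $(U,U\cap P')$ for some closed neighbourhood $U$ of $E$ disjoint from $A$. Let $B=P\setminus{\rm int}\,U$. Our product is the image of $\rho^*\alpha\smile\tau_B\in H^*(P,P'\cup B)$. By strong excision this group restricts isomorphically to $H^*(U,U\cap(P'\cup B))$, where the product is zero. \eop

\st{Theorem 1.}{\it a) Let $O$ be a $\K$-orientable $d$-manifold without boundary, $Y$ compact, and $F\subset O\times Y$ closed. Then $F|K$ spans $K$ for every compact $K\subset O$ if and only if $H_c^d(O)\to H^d_c(F)$ is injective.

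b) If $X$ is a compact $\K$-orientable $d$-manifold, then $F:X\to Y$ spans if and only if $H^d(X,\partial X)\to H^d(F,F|\partial X)$ is injective.}

\pf a) The map $H^d_c(O)\to H^d_c(F)$ is the direct limit of the maps $H^d(\overline U,\overline U\setminus U)\to H^d(F|\overline U,F|(\overline U\setminus U))$, over the relatively compact open $U\subset O$. So it is injective if $F$ spans over compact sets.

Conversely, assume that it is injective. Embed $Y$ in the Hilbert cube. The hypothesis passes to the images of $F$ under the projections to finitely many coordinates, and $F$ is the intersection of their preimages. By Lemma 1 we may thus assume that $Y$ is a cube in $\R^m$. Put $P=O\times\R^m$. Since $H^d_c(O)=H^d_c(O\times Y)$, Fact 1b) shows that
$$H_m(P,P\setminus(O\times Y))\to H_m(P,P\setminus F)$$
is injective. The dual map is then onto. Hence some $\tau\in H^m(P,P\setminus F)$ restricts to $1\times\iota$, where $\iota$ generates $H^m(\R^m,\R^m\setminus Y)$.

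Let $Y'$ be a cube containing $Y$ in its interior. Given a compact pair $(Z,Z')$ and $f:Z\to O$, pull $\tau$ back to $Z\times Y'$, and apply Lemma 2 with $E=f^*F$ and $A=Z\times\partial Y'$. If $\alpha\in H^*(Z,Z')$ vanishes on $f^*F$, we get $\alpha\times\iota=0$ on $(Z,Z')\times(Y',\partial Y')$. Therefore $\alpha=0$.

b) Necessity is the case $Z=X$ of the definition. For sufficiency, a collar gives maps $c_m:X\to X\setminus\partial X$ converging uniformly to the identity. By a) the correspondences $x\mapsto F(c_m(x))$ span $X$, and Lemma 1c) applies. \eop

Over a field, \v Cech homology is dual to \v Cech cohomology, and $H^d_c(O)$ has one summand $\K$ for each component of $O$. So for $\K=\Z_2$ the condition in b) is property $\cal S$ of SST. The condition in a) is property $\cal S$ for a compact subset of a manifold whose interior is $O$.

\st{Theorem 2.}{\it Let $X$ be compact and convex, let $\pi=(\pi_W,\pi_X):F\to W\times X$ span, and let $g:F\to X$ be a map. Then $E=\{e\in F:g(e)=\pi_X(e)\}$ spans $W$.}

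\pf The hypotheses and the formation of $E$ are compatible with pullback along any $Z\to W$. So it is enough to show that a class $\alpha\in H^*(W,W')$ which vanishes on $E$ is zero.

1). Suppose that $X$ is the unit ball of $\R^d$ and that $g$ takes values in its interior. Put $h=\pi_X-g$ and $A=\pi_X^{-1}(\partial X)$, so that $E=h^{-1}(0)$ is disjoint from $A$. Let $\tau=h^*\iota$, where $\iota$ generates $H^d(\R^d,\R^d\setminus\{0\})$. The homotopy $\pi_X-sg$, $0\le s\le1$, has no zero on $A$. Hence $\tau_A=\pi_X^*\iota$. By Lemma 2, the class $\alpha\times\iota$ of the pair $(W,W')\times(X,\partial X)$ pulls back to zero under $\pi$. Since $F$ spans, $\alpha\times\iota=0$, and so $\alpha=0$. This proves the theorem when $X$ has finite dimension and $g$ takes values in its relative interior.

2). In general, take Schauder projections followed by small contractions. These are maps $s_m:X\to X$, converging uniformly to the identity, with $s_m(X)$ in the relative interior of a finite-dimensional compact convex $X_m\subset X$. By 1), applied to $F|(W\times X_m)$ and $s_m\circ g$, the set $\{e:s_m(g(e))=\pi_X(e)\}$ spans $W$. Now use Lemma 1c). \eop

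\st{Corollary 1.}{\it Let $X=\prod_nX_n$ be a countable product of compact convex sets, and let $F$ span $W\times X$. Let $u_n:F\times X_n\to\R$ be continuous, and concave in the second variable. Then the set of $e\in F$ whose $X_n$-coordinate maximizes $u_n(e,\cdot)$ for every $n$ spans $W$.}

\pf Let $B\subset F\times X$ consist of the pairs $(e,x)$ such that each $x_n$ maximizes $u_n(e,\cdot)$. It spans $F$ by Lemma 1a), and hence spans $W\times X$. Apply Theorem 2 to $B$ and $g(e,x)=x$. \eop

Corollary 1 extends Theorem 4 of SST. Lemma 1 and Theorem 1 also remove the assumptions of null-homotopy, of a PL structure, and of dimension other than 4 and 5 from Theorems 2 and 3 there. The next result says that spanning is dual to itself. It is the source of the converse in \S4.

\st{Theorem 3.}{\it Let $X$ be a finite-dimensional compact convex set, $Y\subset\R^m$ a cube, and $F\subset X\times{\rm int}\,Y$ compact. Then $F$ spans $X$ if and only if it meets every compact $G\subset X\times Y$ that spans $Y$. If $F$ does not span, a spanning $G$ disjoint from $F$ can be found in $({\rm int}\,X)\times Y$.}

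\pf If $F$ and $G$ span, then $F\times G$ spans $X\times Y$ under $((x,y),(x',y'))\mapsto(x,y')$. Theorem 2, with $W$ a point and $g=(x',y)$, gives a point of $F\cap G$.

Suppose that $F$ does not span. Let $O$ be the relative interior of $X$, $d=\dim X$ and $P=O\times\R^m$. Take a cube $Y_0\subset{\rm int}\,Y$ with $F\subset X\times Y_0$. By Theorem 1 the map $\K=H^d_c(O)\to H^d_c(F|O)$ is zero. By Fact 1b), so is
$$H_m(P,P\setminus(O\times Y_0))\to H_m(P,P\setminus F).$$
Thus for $x_0\in O$ the relative cycle $\{x_0\}\times Y$ is null in $H_m(P,P\setminus F)$. Its boundary $\{x_0\}\times\partial Y$ therefore bounds a singular chain in $P\setminus F$. Push this chain into $O\times Y$ by the nearest-point retraction $\R^m\to Y$. The points that move land over $\partial Y$, so the new chain $z$ still avoids $F$, and it has the same boundary.

Let $G$ be the union of $\{x_0\}\times\partial Y$ and the support of $z$. The projection of $z$ represents a generator of $H_m(Y,\partial Y)$. So a generator of $H^m(Y,\partial Y)$ pulls back to a non-zero class on $(G,G|\partial Y)$ in singular cohomology, and hence in \v Cech cohomology. By Theorem 1, $G$ spans $Y$. \eop

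\section{Game bushes}

A {\sl countable game bush} is a forest with a finite set $R$ of roots, in which each vertex has finitely many immediate successors. Paths may be infinite. Each non-terminal vertex belongs to Nature, who gives every arrow a fixed positive probability, or to a member of a countable set $N$ of players. The vertices of each player are partitioned into finite information sets $I$, with action sets $A_I$. The bush has {\sl perfect recall} if all the vertices of an information set are preceded by the same sequence of information sets and actions of its owner, with no information set met twice.

Let $\Omega$ be the compact space of plays, meaning maximal paths. The set $S_n$ of pure strategies of player $n$ is a product of action sets, and is also compact. For a compact space $C$, we let $\Delta(C)$ be the probability measures on $C$ with the weak topology, and ${\cal C}(C)$ the Banach space of continuous real functions. For a vertex $v$ and a profile $\sigma$, let $P_{v,\sigma}$ be the distribution of the play that passes through $v$ and follows $\sigma$ from there. For $q\in\Delta(R)$ put $P_{q,\sigma}=\sum_rq(r)P_{r,\sigma}$.

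\st{Definition:} A {\sl countable game bundle} over a compact space $W$ consists of a countable game bush, a map $q:W\to\Delta(R)$, a finite or infinite sequence of non-empty closed and open sets $C_j\subset\Omega$, and correspondences
$$F_j:W\times\Delta(C_j)\to Y_j,\qquad Y_j\subset{\cal C}(C_j)^N\ \mbox{compact}.$$
With $b^n_j=\max\{\|y^n\|:y\in Y_j\}$ we require, for every player $n$ and vertex $v$, that
\begin{equation}\label{tail}
\sum_jb_j^n\,P_{v,s}(C_j)\quad\mbox{converges uniformly in the pure profile }s.
\end{equation}
For $y=(y_j)\in\prod_jY_j$, the payoff of player $n$ is
$$U_n(v,\sigma,y)=\sum_j\int_{C_j}y_j^n\,dP_{v,\sigma},$$
and $U_n(q,\sigma,y)$ is defined in the same way from $P_{q,\sigma}$.

\medskip
A game bundle of SST, which we call a {\sl finite bundle}, is the case where the bush and $N$ are finite and $W=\Delta(R)$. There $q$ is the identity, the $C_j$ form the common knowledge partition of the terminal points, and the $F_j$ do not depend on $w$. Condition (\ref{tail}) also holds if $\sum_jb_j^n1_{C_j}$ converges uniformly on $\Omega$, as it does for discounted stage payoffs that depend on current beliefs. It cannot simply be dropped: consider one player who gets $1-1/j$ for stopping at step $j$, and $0$ for never stopping.

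Each term of $U_n$ is continuous in $(\sigma,y)$, because the probability of a vertex depends on finitely many moves. A mixed profile induces a mixture of the distributions $P_{v,s}$, and under perfect recall so does a behaviour profile. So by (\ref{tail}) the function $U_n$ is continuous in both cases.

Let $X=\prod_n\Delta(S_n)$. An {\sl m-equilibrium} is a tuple $(w,\sigma,p,y)$, with $\sigma\in X$, $p_j\in\Delta(C_j)$ and $y_j\in F_j(w,p_j)$, such that:

\smallskip
(a) $P_{q(w),\sigma}(C_j)\,p_j$ is the restriction of $P_{q(w),\sigma}$ to $C_j$, for every $j$;

(b) $\sigma_n$ maximizes $U_n(q(w),(\,\cdot\,,\sigma_{-n}),y)$, for every $n$.

\smallskip\noi
These conditions are closed. For finite bundles they are those of SST.

\st{Theorem 4.}{\it If all the $F_j$ of a countable game bundle span over $\K$, then its m-equilibria span $W$ over $\K$.}

\pf Fix $\nu\in\Delta(\Omega)$ with full support. For $0<\e<1$ let $p_j^\e(w,\sigma)$ be the conditional distribution on $C_j$ of $(1-\e)P_{q(w),\sigma}+\e\nu$. It is continuous on $W\times X$. By Lemma 1b) and d), the set of $(w,\sigma,p,y)$ with $p_j=p_j^\e(w,\sigma)$ and $y_j\in F_j(w,p_j)$ for all $j$ spans $W\times X$. As $U_n$ is affine in $\sigma_n$, Corollary 1 shows that the part of this set satisfying (b) spans $W$. Its cluster points as $\e\to0$ satisfy (a) and (b), so Lemma 1c) finishes the proof. \eop

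Now assume perfect recall, and let $\beta\in\prod_I\Delta(A_I)$ denote a behaviour profile. If $q$ and $\beta$ are completely mixed, they determine conditional distributions $\mu_I\in\Delta(I)$ and $p_j\in\Delta(C_j)$. Call $(q,\beta,\mu,p)$ {\sl consistent} if it is a limit of such tuples. A {\sl sequential m-equilibrium} is a tuple $(w,\beta,\mu,p,y)$ such that $(q(w),\beta,\mu,p)$ is consistent, $y_j\in F_j(w,p_j)$ for all $j$, and for every information set $I$ the strategy $\beta_n$ of its owner maximizes
\begin{equation}\label{seq}
\sum_{v\in I}\mu_I(v)\,U_n(v,(\,\cdot\,,\beta_{-n}),y).
\end{equation}
The beliefs on all the sets $I$ and $C_j$, reached or not, thus come from a single sequence of trembles.

\st{Theorem 5.}{\it If a countable game bundle has perfect recall and all its $F_j$ span over $\K$, then its sequential m-equilibria span $W$ over $\K$.}

\pf Let $X=\prod_I\Delta(A_I)$. Mix $q(w)$ and each $\beta_I$ with the uniform distribution, giving the latter weight $\e$. Call the results $q^\e(w)$ and $\beta^\e$. They determine $\mu^\e$ and $p^\e$ as continuous functions on $W\times X$. As before, the tuples $(w,\beta,\mu^\e,p^\e,y)$ with $y_j\in F_j(w,p^\e_j)$ span $W\times X$. Apply Corollary 1 with one factor for each $I$, and with
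$$u_I(x)=\sum_{a\in A_I}x(a)\sum_{v\in I}\mu_I^\e(v)\,U_n(va,\beta^\e,y),\qquad x\in\Delta(A_I).$$
Here $n$ owns $I$, and $va$ is the successor of $v$ under $a$. Let $\e\to0$. By Lemma 1c), $W$ is spanned by the consistent tuples with $y_j\in F_j(w,p_j)$ in which no value (\ref{seq}) can be raised by changing $\beta_n$ at $I$ alone.

It remains to exclude other changes. We use the one-shot deviation argument, as in Hendon, Jacobsen and Sloth (1996). By continuity of $U_n$ it suffices to consider a strategy $\beta_n'$ that differs from $\beta_n$ at finitely many information sets. We may suppose that each of them equals or follows $I$. Choose one of them, $I'$, that is followed by none of the others. Start from $\mu_I$ and play $(\beta_n',\beta_{-n})$. If $I'$ is reached with positive probability, then the conditional distribution on it is $\mu_{I'}$. Indeed, by perfect recall the moves of $n$ contribute the same factor to every vertex of $I'$. The remaining factors are proportional to $\mu_{I'}$ along the sequence of trembles, and hence in the limit. So restoring $\beta_{I'}$ does not lower (\ref{seq}). After finitely many such steps we reach $\beta_n$. \eop

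\st{Corollary 2.}{\it Under the hypotheses of Theorem 5, the vectors $(U_n(r,\beta,y))_{r\in R,\,n\in N}$ of sequential m-equilibria form a correspondence that spans $W$. In a finite bundle, every sequential m-equilibrium is a subgame bundle perfect m-equilibrium in the sense of SST.}

\pf The first claim follows from Lemma 1b). A sequential m-equilibrium gives an m-equilibrium by Kuhn's theorem, since $\mu$ obeys Bayes' rule at the first information sets of each player. Let $S$ define a subgame bush, so that $S$ is closed under arrows and splits no information set and no $C_j$. Along a subsequence of the trembles, the conditional distributions on the roots of $S$ converge to some $q_S$. This is the true conditional distribution if $S$ is reached with positive probability. The same trembles show that the restriction to $S$ is a sequential m-equilibrium for $q_S$, and so an m-equilibrium. \eop

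For finite bundles and $\K=\Z_2$, Theorem 4 and Corollary 2 give Theorems 5 and 6 of SST.

\section{The converse}

In this section bundles are finite and have one root. We call the members of the partition of the terminal points {\sl classes}. A {\sl continuation correspondence} is a compact set $F\subset\Delta(C)\times\R^{C\times N}$, with $C$ and $N$ finite. When it is used in a bundle with more players, these get zero on $C$. A class is {\sl ordinary} if it is a single point with a constant payoff.

Let $F_1,\dots,F_l$ be continuation correspondences on disjoint sets $C_1,\dots,C_l$, with union $C$ and players $N=\{1,\dots,k\}$. Put $X=\prod_i\Delta(C_i)$. Let $Y=[-M,M]^{C\times N}$ contain all their payoffs in its interior, and regard $F=\prod_iF_i$ as a subset of $X\times Y$.

\st{Lemma 3.}{\it Let $G:X\times Y\to X$ be a non-empty correspondence with values in the relative interior of $X$, such that $x\notin G(x,y)$ for all $(x,y)\in F$. Then there is a bundle with perfect recall and no m-equilibrium, whose classes are the $C_i$, with payoffs $F_i$, and one further class $D$. Its correspondence $F_D$ spans if $G$ does, and is a continuous function if $G$ is.}

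\pf Add a player $0$. Nature chooses uniformly among a terminal point $d_*$ and one branch for each $c\in C$. In branch $c$ the players $0,1,\dots,k$ move in turn, with perfect information. Player $n$ either exits to a terminal point $d_{n,c}$ or passes. If all pass, the play ends at $c$. The class $D$ consists of $d_*$ and the $d_{n,c}$.

Let $2\delta>0$ be the least coordinate of any point in the range of $G$. For $\pi\in\Delta(D)$ define
$$e_{n,c}=\frac{\pi(d_{n,c})}{\max\{\pi(d_*),(|C|+1)^{-1}\}},\qquad r_c=1-\sum_{n=0}^ke_{n,c},\qquad r'_c=\max\{r_c,\delta\}.$$
If $\pi$ is induced by strategies, then $e_{n,c}$ and $r_c$ are the probabilities of $d_{n,c}$ and of $c$, given branch $c$. For $n\ge1$ put $t_{n,c}=M(1-4k\,e_{n,c})$. Define $\hat x\in X$ by normalizing $(r'_c)_{c\in C_i}$ for each $i$. Define $\hat y\in Y$ by truncating to $[-M,M]$ the numbers
$$t_{n,c}\,\Big(r'_c+\sum_{m>n}e_{m,c}\Big)\Big/r'_c.$$
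All these are continuous in $\pi$. The set $F_D(\pi)$ contains one payoff vector for each $\xi\in G(\hat x,\hat y)$. In it, player $0$ gets $r_c-\xi_c/2$ at $d_{0,c}$, player $n\ge1$ gets $t_{n,c}$ at $d_{n,c}$, and all other entries are zero. The last sentence of the lemma now follows from Lemma 1b).

Suppose that there is an m-equilibrium, with payoffs $y$ on $C$ and a choice $\xi$. A pure strategy can be changed in one branch alone. So at each vertex reached with positive probability, only optimal actions are used. Passing gives $0$ to player $0$, and a payoff in $(-M,M)$ to player $n\ge1$. Hence $e_{n,c}\le1/(2k)$ for $n\ge1$, since otherwise he would be exiting for $t_{n,c}<-M$.

If $r_c>\xi_c/2$, then player $0$ exits surely and $r_c=0$, which is absurd. If $r_c<\xi_c/2$, then he passes surely and $r_c\ge1/2$, which is also absurd. So $r_c=\xi_c/2\ge\delta$. It follows that the conditional distributions on the $C_i$ are given by $\xi$, that $(\xi,y)\in F$, and that $\hat x=\xi$.

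As $r_c>0$, each player $n\ge1$ is reached in branch $c$ and passes with positive probability. He also exits with positive probability, since otherwise $t_{n,c}=M$. So he is indifferent:
$$t_{n,c}=y^{c,n}\,r_c\Big/\Big(r_c+\sum_{m>n}e_{m,c}\Big).$$
This says that $\hat y=y$. Thus $\xi\in G(\xi,y)$, a contradiction. \eop

\st{Theorem 6.}{\it A continuation correspondence $F$ spans over $\K$ if and only if there is an m-equilibrium in every finite bundle in which one class carries $F$ and the other classes carry correspondences that span over $\K$.}

\pf One direction is Theorem 4. If $F$ does not span, Theorem 3 gives a spanning correspondence $Y\to X$, with interior values, whose graph misses $F$. Pull it back to $X\times Y$ and apply Lemma 3 with $l=1$. \eop

Theorem 6 tests $F$ against other spanning correspondences. We next test correspondences against ordinary game trees alone. The device of players who copy a probability is classical; compare Bubelis (1979).

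\st{Lemma 4.}{\it If $G$ in Lemma 3 is a continuous function, then there is a bundle with perfect recall and no m-equilibrium in which the $C_i$ carry the $F_i$ and all other classes are ordinary.}

\pf The conditions for an m-equilibrium are closed. So the bundle of Lemma 3 still has none if $F_D$ is replaced by a close enough polynomial map $f$, say of degree at most $L$.

For $d\in D$ and $1\le i\le L$ add two players $A_{d,i}$ and $B_{d,i}$. After every $d'\in D$, all the new players choose numbers $\alpha_{d,i},\beta_{d,i}\in\{0,1\}$, each with a single information set. Then the game ends in an ordinary class. Player $B_{d,i}$ gets $\beta_{d,i}(\alpha_{d,i}-1_{d'=d})$, and player $A_{d,i}$ gets $\alpha_{d,i}(\frac12-\beta_{d,i})$. The old players get their payoffs at $d'$ under $f$, with each power $\pi(d)^j$ replaced by $\alpha_{d,1}\cdots\alpha_{d,j}$.

Suppose that the new bundle has an m-equilibrium. The set $D$ is reached with positive probability; let $\pi$ be the conditional distribution on it. Let $a$ be the probability that $\alpha_{d,i}=1$. If $a>\pi(d)$, then $\beta_{d,i}=1$ surely and so $a=0$. If $a<\pi(d)$, then $\beta_{d,i}=0$ surely and so $a=1$. Hence $a=\pi(d)$. By independence the old players expect exactly $f(\pi)$ on $D$. Their strategies thus form an m-equilibrium for $f$, a contradiction. \eop

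Following Holszty\'nski, call $F\subset X\times Y$ {\sl universal} if every map $g:F\to X$ satisfies $g(x,y)=x$ at some point of $F$. A bundle is {\sl built from} a family $\cal F$ of continuation correspondences if each class is ordinary or carries a copy of a member of $\cal F$.

\st{Theorem 7.}{\it For any family $\cal F$, the following are equivalent:

\smallskip
(i) every finite bundle built from $\cal F$ has an m-equilibrium;

(ii) every finite product of members of $\cal F$, repetitions allowed, is universal.

\smallskip\noi
They are implied by

\smallskip
(iii) there is one field over which all members of $\cal F$ span.

\smallskip\noi
If each member $F\subset\Delta(C)\times\R^{C\times N}$ has $\dim F\le|C|-1$, then all three conditions are equivalent.}

\medskip
The bound on the dimension holds whenever the sets $F(p)$ are finite or totally disconnected, by Hurewicz's theorem on maps that lower dimension.

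\pf That (iii) implies (i) is Theorem 4.

(i)$\Rightarrow$(ii). Let a product $F$ have a map $g:F\to X$ with $g(x,y)\ne x$ throughout. Extend $g$ to $X\times Y$ by Tietze's theorem, and move its values slightly towards the centre of $X$. Then Lemma 4 contradicts (i).

(ii)$\Rightarrow$(i). The members of $\cal F$ are non-empty. If all of them have $|C|=1$, Nash's theorem applies. Otherwise fix a member $F_0$ with $|C_0|\ge2$. Take a bundle whose classes that are not ordinary carry $F_1,\dots,F_l$, and let $\Sigma$ be its polytope of mixed profiles. For large $m$ there are maps $\kappa:\Sigma\to\Delta(C_0)^m$ and $\rho:\Delta(C_0)^m\to\Sigma$ with $\rho\circ\kappa={\rm id}$. Let $\Psi(\cdot,y):\Sigma\to\Sigma$ be the map of Nash (1951) for the game with terminal payoffs $y$ on the $C_i$. It is jointly continuous, and its fixed points are the equilibria of that game. On $F_1\times\dots\times F_l\times F_0^m$ define
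$$g=\big(p_1^\e(\sigma),\dots,p_l^\e(\sigma),\,\kappa(\Psi(\sigma,y))\big).$$
Here $\sigma$ is the image under $\rho$ of the coordinate in $\Delta(C_0)^m$, and the $p_i^\e$ are as in the proof of Theorem 4. By (ii), $g$ agrees with the projection at some point. There $y_i\in F_i(p_i^\e(\sigma))$ for all $i$, and $\sigma=\Psi(\sigma,y)$. A cluster point as $\e\to0$ is an m-equilibrium.

(ii)$\Rightarrow$(iii), under the bound on the dimension. For $F$ over a $d$-dimensional cell $X$, let $u_F\in H^d(F,F|\partial X;\Z)$ be the pullback of a generator. By Theorem 1, $F$ spans over $\mathbb Q$ exactly when $u_F$ has infinite order. It spans over $\Z_p$ exactly when $u_F$ is not divisible by the prime $p$.

Suppose that (iii) fails. Then $p_1\cdots p_l\,u_{F_0}=0$ for some $F_0\in\cal F$ and some primes $p_i$, not necessarily distinct. For each $i$ there is also $F_i\in\cal F$ with $u_{F_i}=p_iv_i$ for some class $v_i$. For $F=F_0\times\dots\times F_l$ we get, up to sign,
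$$u_F=u_{F_0}\times\dots\times u_{F_l}=(p_1\cdots p_l\,u_{F_0})\times v_1\times\dots\times v_l=0.$$
The dimension of $F$ is at most that of the product $X$ of the simplices. Identify $X$ with a ball. By Fact 1c), the projection $F|\partial X\to\partial X$ extends to a map $h:F\to\partial X$. Then $-h$ agrees with the projection nowhere, so (ii) fails. \eop

\section{Discounted and undiscounted payoffs}

Consider the following zero-sum game of Aumann and Maschler (1995). Nature chooses state 1 with probability $p$ and state 2 otherwise, and tells only Player One. At every stage Player One chooses $T$ or $B$, Player Two chooses $L$ or $R$, and both observe the actions. The stage payoffs to Player One are
$$\mbox{State 1}\quad\begin{matrix}&L&R\\T&1&0\\B&0&0\end{matrix}\qquad\qquad\mbox{State 2}\quad\begin{matrix}&L&R\\T&0&0\\B&0&1\end{matrix}$$
The undiscounted game has the uniform value $u(p)=p(1-p)$, by their theorem that this value is the concavification of the value of the non-revealing game.

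Let $w_1,w_2,\dots$ be positive with a finite sum, and let $\cal L$ be a Banach limit. If $g_n$ is the expected payoff at stage $n$, we evaluate the play by
\begin{equation}\label{pay}
\sum_nw_ng_n+{\cal L}\Big(\frac{g_1+\dots+g_m}m\Big)_{m\ge1}.
\end{equation}
Every proper convex combination of a discounted payoff and the undiscounted one is a positive multiple of such an expression. An equilibrium in the usual sense, where the averages converge and no deviation gains even in the upper limit, is an equilibrium for every $\cal L$.

\st{Theorem 8.}{\it For every such sequence $(w_n)$ there is a prior $p\in(0,1)$ for which the game with payoff (\ref{pay}) has no equilibrium. If $\sum_nw_n<1$, then $p=1/2$ is such a prior.}

\medskip
The reason is that the weights $w_n$, however small, force the moves of Player Two at every stage. She then has no freedom left to defend the long-run average.

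\pf Let $\Gamma_n(p)$ be the game with prior $p$ and weights $w_n,w_{n+1},\dots$. For a strategy $\tau$ of Player Two let $z^k(\tau)$ be the supremum of the payoffs of Player One in state $k$. Write $p\cdot z=pz^1+(1-p)z^2$ and $V_n(p)=\inf_\tau p\cdot z(\tau)$. Call $\tau$ {\sl optimal} if it attains this infimum. In any equilibrium $\tau$ is optimal, so we look for a prior with no optimal $\tau$. The function $V_n$ is concave and continuous, and
\begin{equation}\label{bd}
u\le V_n\le u+\sum_{m\ge n}w_m .
\end{equation}

1). {\sl A recursion.} Let $y$ be the first mixed action of $\tau$, and $\tau_{ij}$ its continuation after the actions $(i,j)$. With $g^k$ the payoff matrix in state $k$, the linearity of (\ref{pay}) gives
\begin{equation}\label{dp}
z^k(\tau)=\max_i\sum_jy_j\big[w_ng^k(i,j)+z^k(\tau_{ij})\big].
\end{equation}
The vectors that dominate some $z(\tau')$ of $\Gamma_{n+1}$ form a convex set, since Player Two can mix strategies. So the minimax theorem applies to (\ref{dp}), with Player Two choosing $y$ and one such vector for each $i$. It yields
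$$V_n(p)=\max_{a,b\in[0,1]}\big[w_n\min\{pa,(1-p)b\}+{\rm E}\,V_{n+1}(p')\big].$$
Here $a$ is the probability of $T$ in state 1, $b$ is that of $B$ in state 2, and $p'$ is the posterior.

Let $0<p<1$ and $1\le t\le1/\max\{p,1-p\}$. The {\sl move $t$} is $(a,b)=((1-p)t,pt)$. It gives the stage payoff $tu(p)$ against both columns. It plays $T$ with probability $1-p$, leading to the posterior $pt$, and $B$ with probability $p$, leading to $1-(1-p)t$.

For any other $(a,b)$ put $t=\min\{pa,(1-p)b\}/u(p)$, which is at most $1/\max\{p,1-p\}$. If $t\le1$, the non-revealing move 1 does at least as well, by concavity. If $t>1$, then $a\ge(1-p)t$ and $b\ge pt$. So the posteriors of $(a,b)$ are a mean-preserving spread of those of the move $t$, and that move does at least as well. Therefore
\begin{equation}\label{rec}
V_n(p)=\max_t\big[w_ntu(p)+(1-p)V_{n+1}(pt)+pV_{n+1}(1-(1-p)t)\big].
\end{equation}

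2). {\sl Optimality is inherited.} Let $\tau$ be optimal in $\Gamma_n(p)$, and let $t$ attain the maximum in (\ref{rec}). Bound (\ref{dp}) from below by using the move $t$, and then use $p'\cdot z(\tau_{ij})\ge V_{n+1}(p')$. This gives $p\cdot z(\tau)\ge V_n(p)$, so each inequality used with positive weight is an equality. Hence $\tau_{Tj}$ is optimal in $\Gamma_{n+1}(pt)$ whenever $y_j>0$, and
\begin{equation}\label{ind}
z^1(\tau)=w_ny_L+\sum_jy_j\,z^1(\tau_{Tj}).
\end{equation}

3). {\sl The value at late stages.} Choose $n_0$ with $\sum_{n\ge n_0}w_n<1$. For $n\ge n_0$ there are numbers $c_n\in[1,\,1+2\sum_{m\ge n}w_m]$ with
$$c_n=c_{n+1}+w_n+\frac{w_n^2}{4c_{n+1}}=c_{n+1}t_n^2,\qquad\mbox{where }t_n=1+\frac{w_n}{2c_{n+1}}.$$
To obtain them, run the recursion backwards from the value 1 at stage $m$. The results stay within the stated bounds and increase with $m$, so we can let $m\to\infty$.

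With $c_{n+1}u$ in place of $V_{n+1}$, the bracket in (\ref{rec}) equals
$$u(p)\,[w_nt+c_{n+1}t(2-t)].$$
Its maximum over all real $t$ is $c_nu(p)$, attained at $t_n$. Let
$$J_n=\{p:\ \max\{p,1-p\}\sqrt{c_n}<1\}.$$
This open interval contains $1/2$. For $p\in J_n$ the move $t_n$ is available, and both of its posteriors lie in $J_{n+1}$. So (\ref{rec}) gives
$$\sup_{[0,1]}(V_n-c_nu)\le\sup_{[0,1]}(V_{n+1}-c_{n+1}u),\qquad\inf_{J_n}(V_n-c_nu)\ge\inf_{J_{n+1}}(V_{n+1}-c_{n+1}u).$$
By (\ref{bd}), $V_n-c_nu\to0$ uniformly. Hence $V_n=c_nu$ on $J_n$, and there $t_n$ attains the maximum in (\ref{rec}). If $\tau$ is optimal in $\Gamma_n(p)$ with $p\in J_n$, then the line $x\mapsto x\cdot z(\tau)$ lies above $V_n$ and touches it at $p$. It is thus the tangent, and
\begin{equation}\label{tan}
z^1(\tau)=c_n(1-p)^2.
\end{equation}

4). {\sl No strategy is optimal in $\Gamma_{n_0}(1/2)$.} Suppose that $\tau$ is optimal. Put $p_{n_0}=1/2$ and $p_{n+1}=p_nt_n$. Then $p_n\in J_n$, and $p_n\to p_\infty=\frac12\sqrt{c_{n_0}}\in(0,1)$. Let Player One always choose $T$. By 2), at each stage $n$ the continuation of $\tau$ is almost surely optimal in $\Gamma_n(p_n)$. By (\ref{ind}) and (\ref{tan}), its probability $\ell_n$ of playing $L$ satisfies
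$$w_n\ell_n=c_n(1-p_n)^2-c_{n+1}(1-p_{n+1})^2=w_n\Big(\frac{1+t_n}2-p_{n+1}\Big).$$
Since $w_n>0$ and $t_n\to1$, we get $\ell_n\to1-p_\infty$. In state 1 Player One therefore receives
$$\sum_{n\ge n_0}w_n\ell_n+(1-p_\infty)=z^1(\tau)-(1-p_\infty)^2+(1-p_\infty)>z^1(\tau).$$
This contradicts the definition of $z^1(\tau)$.

5). {\sl The early stages.} Fix $n$ and $\pi\in(0,1)$. The bracket in (\ref{rec}) is continuous, and concave in $t$. So its maximizers form a non-empty interval whose graph, as $p$ varies, is closed. At $p=\pi$ every move has $pt\ge\pi$, and at $p=\pi/(1+\pi)$ every move has $pt\le\pi$. Hence some $p$ between them has a maximizer $t$ with $pt=\pi$. By 2), if $\Gamma_{n+1}(\pi)$ has no optimal strategy, then neither has $\Gamma_n(p)$. Working backwards from $\Gamma_{n_0}(1/2)$ we reach the required prior. If $\sum_nw_n<1$ we can take $n_0=1$. \eop

\section{Further problems}

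Conditions (i) and (ii) of Theorem 7 are equivalent for all families, and Theorem 6 needs no bound on the dimension either. However, we have translated (ii) into cohomology only when $\dim F\le|C|-1$. In higher dimensions Hopf's theorem is not available, and we do not claim that (iii) remains necessary.

Equilibria of repeated games with incomplete information on one side exist when finitely many of the weights $w_n$ are positive (Simon, Spie\.z and Toru\'nczyk 2021). By Theorem 8 they can fail to exist when all are positive. Our argument says nothing about weights supported on an infinite set of stages of density zero, since Player Two could then defend the average at the other stages. We do not know whether every such game, zero-sum or not, has an equilibrium.

\section{References}

\begin{description}
\item Aumann, R. J. and Maschler, M. (1995), {\it Repeated Games with Incomplete Information}, MIT Press.
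\item Battigalli, P. and Dufwenberg, M. (2009), Dynamic psychological games, {\it Journal of Economic Theory} {\bf 144}, pp. 1--35.
\item Browder, F. (1960), On continuity of fixed points under deformations of continuous mappings, {\it Summa Brasiliensis Mathematicae} {\bf 4}, pp. 183--191.
\item Bubelis, V. (1979), On equilibria in finite games, {\it International Journal of Game Theory} {\bf 8}, pp. 65--79.
\item Dold, A. (1976), The fixed point transfer of fibre-preserving maps, {\it Mathematische Zeitschrift} {\bf 148}, pp. 215--244.
\item Fudenberg, D. and Levine, D. (1983), Subgame-perfect equilibria of finite- and infinite-horizon games, {\it Journal of Economic Theory} {\bf 31}, pp. 251--268.
\item Govindan, S. and Mertens, J.-F. (2004), An equivalent definition of stable equilibria, {\it International Journal of Game Theory} {\bf 32}, pp. 339--357.
\item Govindan, S. and Wilson, R. (2008), Metastable equilibria, {\it Mathematics of Operations Research} {\bf 33}, pp. 787--820.
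\item Greinecker, M., Meier, M. and Podczeck, K. (2026), Sequential equilibria in a class of infinite extensive form games, arXiv:2604.25784.
\item Hendon, E., Jacobsen, H. J. and Sloth, B. (1996), The one-shot-deviation principle for sequential rationality, {\it Games and Economic Behavior} {\bf 12}, pp. 274--282.
\item Holszty\'nski, W. (1976), On the product and composition of universal mappings of manifolds into cubes, {\it Proceedings of the American Mathematical Society} {\bf 58}, pp. 311--314.
\item Hurewicz, W. and Wallman, H. (1941), {\it Dimension Theory}, Princeton University Press.
\item Kreps, D. and Wilson, R. (1982), Sequential equilibria, {\it Econometrica} {\bf 50}, pp. 863--894.
\item Mertens, J.-F. (1989), Stable equilibria---a reformulation, Part I, {\it Mathematics of Operations Research} {\bf 14}, pp. 575--625.
\item Nash, J. (1951), Non-cooperative games, {\it Annals of Mathematics} {\bf 54}, pp. 286--295.
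\item Simon, R. S., Spie\.z, S. and Toru\'nczyk, H. (2002), Equilibrium existence and topology in some repeated games with incomplete information, {\it Transactions of the American Mathematical Society} {\bf 354}, pp. 5005--5026.
\item Simon, R. S., Spie\.z, S. and Toru\'nczyk, H. (2020), Myopic equilibria, the spanning property, and subgame bundles, arXiv:2007.12876.
\item Simon, R. S., Spie\.z, S. and Toru\'nczyk, H. (2021), Games of incomplete information and myopic equilibria, {\it Israel Journal of Mathematics} {\bf 241}, pp. 721--748.
\item Solan, E. and Solan, O. N. (2021), Browder's theorem with general parameter space, arXiv:2104.14612.
\item Spanier, E. H. (1966), {\it Algebraic Topology}, McGraw-Hill.
\end{description}

\end{document}
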